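\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dad}{d_{\mathrm{ad}}}
\newcommand{\rel}{\Omega_{\leftrightarrow}}
\newcommand{\Hrel}{H_{\leftrightarrow}}
\newcommand{\wg}[2]{\langle #1\wedge #2\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Regular Courant Algebroids inside Twisted Doubles}
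\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a regular Courant algebroid with ample Lie algebroid $\A$ embeds in the double $\A\oplus\A^*$ twisted by a closed $3$-form, and that the embedding is unique up to a $B$-field. This gives a short proof of the classification theorem of Chen, Sti\'enon and Xu. Their characteristic class is the class of the twisting form, and their coherence conditions say that a certain subbundle is closed under the bracket.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Among the Courant algebroids of Liu, Weinstein and Xu~\cite{LWX}, the exact ones are the easiest to classify. \v{S}evera's argument~\cite[Letter~1]{Severa} takes a few lines. An isotropic splitting identifies such an algebroid with $TM\oplus T^*M$ twisted by a closed $3$-form, and another splitting changes the form by an exact one.

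Transitive Courant algebroids were then studied by \v{S}evera~\cite[Letter~4]{Severa}, Vaisman~\cite{Vaisman} and Bressler~\cite{Bressler}. Chen, Sti\'enon and Xu~\cite{CSX} treated all regular ones, those whose anchor $\rho$ has constant rank. The basic invariant of a regular Courant algebroid $E$ is its ample Lie algebroid $\A_E=E/(\ker\rho)^\perp$, which is a quadratic Lie algebroid. For a quadratic Lie algebroid $\A$ with anchor $a$, write $F=a(\A)$ and let $i:\G\to\A$ be the inclusion of $\ker a$. Let $\Hrel^\bullet(\A)$ be the cohomology of the forms on $\A$ that are killed by $i^*$. The purpose of this paper is to give a simpler proof of the main result of~\cite{CSX}.

\begin{thm*}[Chen--Sti\'enon--Xu]\leavevmode
\begin{enumerate}
\item The assignment $E\mapsto\A_E$ takes regular Courant algebroids to quadratic Lie algebroids whose first Pontryagin class is zero, and it respects isomorphisms.
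\item Let $\A$ be a quadratic Lie algebroid whose first Pontryagin class is zero. The regular Courant algebroids $E$ with $\A_E\cong\A$, taken up to isomorphism, are in bijection with
\[ a^*H^3(F)/\II\;\cong\;H^3(F)/(a^*)^{-1}(\II), \]
where $\II$ is the subgroup of $a^*H^3(F)\subset\Hrel^3(\A)$ defined in~\eqref{eq:I}.
\item Every regular Courant algebroid $E$ has a characteristic class in $H^3(\A_E)$. Its image under $i^*$ is the class $\alpha\in H^3(\G)$ of the Cartan $3$-form.
\end{enumerate}
\end{thm*}

We also obtain the correspondence with characteristic pairs established in~\cite{CSX} (Theorem~\ref{thm:pairs}).

The proof in~\cite{CSX}, like the computations of \v{S}evera and Bressler in the transitive case, splits $E$ as $F^*\oplus\G\oplus F$ and works with the components of the bracket. The Jacobi identity has to be checked on these components, and the isomorphisms are described by a system of four equations. We run the argument of the exact case instead, with $\A$ in place of $TM$. For any linear splitting $\lambda$ of the projection $q:E\to\A$, the formula
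\[ e\longmapsto qe+\big(2e-\lambda qe,\ \lambda(\,\cdot\,)\big) \]
embeds $E$ isometrically in $\A\oplus\A^*$. The failure of this map to preserve brackets is a closed $3$-form on $\A$, and two such embeddings differ by a $2$-form. In the other direction, we build Courant algebroids as subbundles of the twisted double, so that they inherit the axioms.

The closest earlier work is \v{S}evera's reduction construction~\cite[Letter~4]{Severa}, developed by Baraglia and Hekmati~\cite{BH} using the extended actions of~\cite{BCG}. When $\A=TP/G$ is the Atiyah algebroid of a principal bundle, it obtains $E$ from an exact Courant algebroid on $P$ whose $3$-form is a basic form minus a Chern--Simons form. Passing to invariant sections gives the subbundle of $\A\oplus\A^*$ that we use, and our proof is modelled on this picture. \v{S}evera points out that his conceptual argument needs a principal bundle. Our contribution is the direct embedding above, together with the observation that the whole classification follows from it, with no group and no transitivity. Two other precedents should be named. Bressler~\cite{Bressler} describes $\ker\rho$ as a fibre product $\A^*\times_{\G^*}\G$, which is a part of our subbundle. Pym and Safronov~\cite{PS} derive the Pontryagin obstruction in the transitive case from their theory of shifted symplectic $L_\infty$ algebroids.

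We take definitions and terminology from~\cite{CSX}, but none of its results. The only tool assumed is the Cartan calculus of a Lie algebroid.

\section{Preliminaries}

All bundles are over a fixed manifold $M$. All bundle maps, including isomorphisms and automorphisms, cover $\id_M$.

\subsection{Regular Courant algebroids}\label{sec:ample}

Let $E$ be a vector bundle with a nondegenerate symmetric pairing $(\,,)$, a bundle map $\rho:E\to TM$ and an $\RR$-bilinear bracket $\circ$ on its sections. Define $\DD:C^\infty(M)\to\Gamma(E)$ by $(\DD f,e)=\frac12\rho(e)f$. Then $E$ is a \textbf{Courant algebroid} if
\begin{align}
& e_1\circ(e_2\circ e_3)=(e_1\circ e_2)\circ e_3+e_2\circ(e_1\circ e_3), \label{ax:jac}\\
& \rho(e_1\circ e_2)=[\rho e_1,\rho e_2],\qquad e_1\circ fe_2=f\,e_1\circ e_2+(\rho(e_1)f)e_2,\qquad \DD f\circ e_1=0, \label{ax:leib}\\
& e_1\circ e_2+e_2\circ e_1=2\DD(e_1,e_2), \label{ax:sym}\\
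& \rho(e_1)(e_2,e_3)=(e_1\circ e_2,e_3)+(e_2,e_1\circ e_3). \label{ax:inv}
\end{align}
It is \textbf{regular} if $\rho$ has constant rank.

A \textbf{quadratic Lie algebroid} is a Lie algebroid $\A$ whose anchor $a$ has constant rank, together with a nondegenerate symmetric pairing on $\G=\ker a$ such that
\begin{equation}\label{eq:quad}
a(X)(r,s)=([X,r],s)+(r,[X,s]),\qquad X\in\Gamma(\A),\quad r,s\in\Gamma(\G).
\end{equation}
Isomorphisms are required to preserve this pairing. We put $F=a(\A)$. Throughout, $X,Y,Z$ lie in $\A$, while $r,s,t$ lie in $\G$ and $x,y,z$ lie in $F$.

Let $E$ be regular and $K=\ker\rho$. The subbundle $K^\perp$ is spanned by the sections $\DD f$. Applying $\rho$ to~\eqref{ax:sym} gives $\rho\DD(e_1,e_2)=0$, whence $K^\perp\subset K$. By~\eqref{ax:leib} and~\eqref{ax:sym} we have $e\circ\DD f=\DD(\rho(e)f)$, so $\Gamma(K^\perp)$ is a two-sided ideal, modulo which the bracket is skew. Thus $\A_E=E/K^\perp$ is a Lie algebroid, the \textbf{ample Lie algebroid} of $E$. The kernel $K/K^\perp$ of its anchor inherits a nondegenerate pairing, which satisfies~\eqref{eq:quad} by~\eqref{ax:inv}. So $\A_E$ is quadratic. An isomorphism $E\to E'$ preserves $K$ and $K^\perp$, and hence induces an isomorphism $\A_E\to\A_{E'}$.

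An \textbf{extension} of $\A$ is a regular Courant algebroid $E$ with a bundle map $q:E\to\A$ that induces an isomorphism $\A_E\to\A$ of quadratic Lie algebroids.

\subsection{First Pontryagin class}

Fix a quadratic Lie algebroid $\A$. Write $(\Omega^\bullet(\A),d)$ and $(\Omega^\bullet(F),d)$ for the complexes of forms on $\A$ and $F$. The map $a^*:\Omega^\bullet(F)\to\Omega^\bullet(\A)$ is an injective cochain map. Its image consists of the forms killed by $\iota_r$ for all $r\in\G$. The forms whose restriction to $\G$ is zero make up a subcomplex $\rel^\bullet(\A)=\ker i^*$, with cohomology $\Hrel^\bullet(\A)$.

The bracket $[X,r]$ is a representation of $\A$ on $\G$. Let $\dad$ be the resulting differential on $\G$-valued forms. Thus $\dad^2=0$, and on $1$-forms
\[ \dad\phi(X,Y)=[X,\phi Y]-[Y,\phi X]-\phi[X,Y]. \]
The pairing and the bracket of $\G$ give products $\wg{\phi}{\psi}$ and $[\phi\wedge\psi]$ of $\G$-valued forms, defined by sums over shuffles. Both obey the graded Leibniz rule, by~\eqref{eq:quad} and the Jacobi identity.

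A \textbf{connection form} is a bundle map $\theta:\A\to\G$ that is the identity on $\G$. Equivalently, it is a splitting $\kappa:F\to\A$ of the anchor (a \emph{hoist} in~\cite{CSX}), with $\kappa(F)=\ker\theta$. Its curvature is the $\G$-valued $2$-form $R(x,y)=[\kappa x,\kappa y]-\kappa[x,y]$ on $F$. Evaluating on pairs $(r,s)$, $(\kappa x,s)$ and $(\kappa x,\kappa y)$ gives the structure equation
\begin{equation}\label{eq:structure}
\dad\theta(X,Y)=[\theta X,\theta Y]-R(aX,aY).
\end{equation}

\begin{thm}\label{thm:pont}
The form $\wg RR$ is closed, and its class in $H^4(F)$ is independent of $\theta$. This class is zero if and only if $\A$ has an extension.
\end{thm}

The class of $\wg RR$ is the \textbf{first Pontryagin class} of $\A$. Theorem~\ref{thm:pont} is proved in Section~\ref{sec:pont}.

\subsection{Characteristic pairs}

We say that $C\in\Omega^3(\A)$ is \textbf{adapted} to a connection form $\theta$ if
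\begin{equation}\label{eq:adapted}
C(X,Y,r)=-(\dad\theta(X,Y),r)\qquad\text{for all }X,Y\in\A,\ r\in\G.
\end{equation}
By~\eqref{eq:structure}, this is equivalent to the three conditions imposed in~\cite{CSX}:
\begin{equation}\label{eq:three}
C(r,s,t)=-([r,s],t),\qquad C(r,s,\kappa x)=0,\qquad C(r,\kappa x,\kappa y)=(r,R(x,y)).
\end{equation}
The first says that $i^*C$ is the Cartan $3$-form of $\G$, with the sign used there. If $C$ is adapted to $\theta$, then the forms adapted to $\theta$ are exactly the forms $C+a^*H$ with $H\in\Omega^3(F)$.

\begin{defn}
If $C$ is closed and adapted to $\theta$, we call $(C,\theta)$ a \textbf{coherent pair}, $C$ a \textbf{coherent form}, and $(\A,C)$ a \textbf{characteristic pair}. Characteristic pairs $(\A,C)$ and $(\A',C')$ are \textbf{equivalent} if $C-\sigma^*C'\in d\rel^2(\A)$ for some isomorphism $\sigma:\A\to\A'$.
\end{defn}

\begin{thm}\label{thm:pairs}\leavevmode
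\begin{enumerate}
\item Isomorphism classes of regular Courant algebroids correspond bijectively to equivalence classes of characteristic pairs.
\item The class corresponding to $E$ is represented by a pair $(\A_E,C)$, where $C$ is canonically determined by $E$ modulo $d\rel^2(\A_E)$. The \textbf{characteristic class} $[C]\in H^3(\A_E)$ is preserved by isomorphisms and satisfies $i^*[C]=\alpha$.
\end{enumerate}
\end{thm}

The proof is given in Section~\ref{sec:pairs}.

\section{Structures on $\A\oplus\A^*$}

\subsection{The twisted double}

Let $p:\A\oplus\A^*\to\A$ be the projection. We give $\A\oplus\A^*$ the anchor $a\circ p$ and the pairing with quadratic form $(X+\xi,X+\xi)=\xi(X)$, so that $\DD f=df$. For any $C\in\Omega^3(\A)$ and $B\in\Omega^2(\A)$, put
\[ (X+\xi)\circ_C(Y+\eta)=[X,Y]+L_X\eta-\iota_Yd\xi+\iota_Y\iota_XC,\qquad \tau_B(X+\xi)=X+\xi+\iota_XB. \]
The next lemma is standard~\cite{LWX,SW}. For completeness we include its proof by derived brackets~\cite{AX,KS}.

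\begin{lem}\label{lem:double}\leavevmode
\begin{enumerate}
\item The bracket $\circ_C$ satisfies \eqref{ax:leib}--\eqref{ax:inv}. It satisfies~\eqref{ax:jac} on sections $u,v,w$ lying over $X,Y,Z$ if and only if $\iota_Z\iota_Y\iota_X\,dC=0$.
\item The map $\tau_B$ is an isometry, and it carries $\circ_C$ to $\circ_{C-dB}$.
\end{enumerate}
\end{lem}

\begin{proof}
Axioms \eqref{ax:leib} and~\eqref{ax:sym} can be read off the formula. Let $u=X+\xi$ act, faithfully, on $\Omega^\bullet(\A)$ as $\iota_X+\xi\wedge$, and let forms act by multiplication. Put $\delta=d-C$ and $\LL_u=[\delta,u]=L_X+d\xi-\iota_XC$, where brackets of operators are graded commutators. Then
\[ [u,v]=2(u,v),\qquad [\LL_u,v]=u\circ_Cv,\qquad \delta^2=-dC. \]
Expanding $[\LL_u,[v,w]]$ gives~\eqref{ax:inv}. Moreover,
\[ \LL_{u\circ_Cv}=[\delta,[\LL_u,v]]=[\LL_u,\LL_v]+[[\delta^2,u],v]=[\LL_u,\LL_v]+\iota_Y\iota_X\,dC, \]
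and the commutator of this identity with $w$ proves the claim about~\eqref{ax:jac}. Finally, conjugation $T\mapsto e^{-B}Te^{B}$ sends $u$ to $\tau_Bu$ and $\delta$ to $d-(C-dB)$, which gives~(2).
\end{proof}

\subsection{The Courant algebroid of a coherent pair}

To a connection form $\theta$ we attach the subbundle
\[ E_\theta=\{X+\xi\in\A\oplus\A^*\ :\ \xi(r)=(\theta X,r)\text{ for all }r\in\G\}. \]
Its elements are uniquely of the form $X+(\theta X,\theta\,\cdot\,)+a^*\zeta$ with $X\in\A$ and $\zeta\in F^*$. Such an element has square $(\theta X,\theta X)+\zeta(aX)$. Hence $E_\theta$ has rank $\rk\A+\rk F$, contains every $df$, and has nondegenerate pairing. Inside $E_\theta$, the orthogonal of the kernel of the anchor is $a^*F^*$, which is the kernel of the surjection $p:E_\theta\to\A$. The pairing induced on $\G$ is the given one.

For $B\in\rel^2(\A)$, the formula
\[ (\theta_BX,r)=(\theta X,r)+B(X,r) \]
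defines a connection form $\theta_B$, and $\tau_BE_\theta=E_{\theta_B}$. Every connection form $\theta+J$ is some $\theta_B$. Indeed $J$ vanishes on $\G$, so
\begin{equation}\label{eq:B}
B=\wg J\theta\quad\text{lies in }\rel^2(\A)\text{ and satisfies}\quad B(X,r)=(JX,r).
\end{equation}

\begin{lem}\label{lem:closed}
The space $\Gamma(E_\theta)$ is closed under $\circ_C$ if and only if $C$ is adapted to $\theta$.
\end{lem}

\begin{proof}
Let $X+\xi$ and $Y+\eta$ be sections of $E_\theta$. By~\eqref{eq:quad},
\[ (L_X\eta)(r)=a(X)(\theta Y,r)-(\theta Y,[X,r])=([X,\theta Y],r). \]
Since $a(r)=0$, the same computation gives $d\xi(Y,r)=([Y,\theta X],r)$. So the bracket lies in $E_\theta$ exactly when
\[ ([X,\theta Y],r)-([Y,\theta X],r)+C(X,Y,r)=(\theta[X,Y],r) \]
for all $r$. This is~\eqref{eq:adapted}.
\end{proof}

By Lemmas~\ref{lem:double} and~\ref{lem:closed}, a coherent pair $(C,\theta)$ makes $(E_\theta,\circ_C)$ a Courant algebroid. With the map $p$, it is an extension of $\A$. We denote it by $E(C,\theta)$. There are two evident kinds of isomorphism.

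\begin{itemize}
\item \emph{$B$-fields.} Let $B\in\rel^2(\A)$. If $C$ is adapted to $\theta$, the same two lemmas show that $C-dB$ is adapted to $\theta_B$. If $C$ is also closed, we get an isomorphism
\begin{equation}\label{eq:gauge}
\tau_B:E(C,\theta)\to E(C-dB,\theta_B).
\end{equation}
\item \emph{Transport.} Let $\sigma:\A\to\A'$ be an isomorphism and $(C',\theta')$ a coherent pair on $\A'$. Put $\sigma^*\theta'=\sigma^{-1}\theta'\sigma$. Then $(\sigma^*C',\sigma^*\theta')$ is a coherent pair on $\A$, and we get an isomorphism
\begin{equation}\label{eq:transport}
\sigma\oplus(\sigma^*)^{-1}:E(\sigma^*C',\sigma^*\theta')\to E(C',\theta').
\end{equation}
\end{itemize}

\subsection{Embedding a regular Courant algebroid}

A \textbf{model} of an extension $(E,q)$ of $\A$ is an isomorphism of Courant algebroids $j:E\to E(C,\theta)$ with $pj=q$, for some coherent pair $(C,\theta)$ on $\A$.

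\begin{prop}\label{prop:model}\leavevmode
\begin{enumerate}
\item Every extension has a model.
\item If $j:E\to E(C,\theta)$ and $j':E\to E(C',\theta')$ are two models, then there is $B\in\rel^2(\A)$ with $j'=\tau_Bj$, $\theta'=\theta_B$ and $C'=C-dB$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Choose a bundle map $\lambda:\A\to E$ with $q\lambda=\id$, and define
\[ j(e)=qe+\big(2e-\lambda qe,\ \lambda(\,\cdot\,)\big)\in\A\oplus\A^*. \]
The vector $e-\lambda qe$ lies in the isotropic subbundle $K^\perp$, so
\[ (je,je)=(2e-\lambda qe,\lambda qe)=(e,e)-(e-\lambda qe,e-\lambda qe)=(e,e). \]
Thus $j$ is an isometric embedding. Define a connection form by $(\theta X,r)=(\lambda X,\lambda r)$. Since $\lambda r\in K$, we have $(2e-\lambda qe,\lambda r)=(\theta qe,r)$, that is, $j(E)\subset E_\theta$. The ranks agree, so $j(E)=E_\theta$. Note also that $j\DD f=2(\DD f,\lambda(\,\cdot\,))=df$.

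Both $p$ and $q$ preserve brackets, so $\Delta(e_1,e_2)=j(e_1\circ e_2)-je_1\circ_0je_2$ is a section of $\A^*$. Consider
\begin{equation}\label{eq:T}
T(e_1,e_2,e_3):=\Delta(e_1,e_2)(qe_3)=2(e_1\circ e_2,e_3)-2(je_1\circ_0je_2,je_3).
\end{equation}
The map $j$ preserves the pairing, the anchor and $\DD$. Hence~\eqref{ax:sym}, applied to both brackets, shows that $T$ is skew in $e_1,e_2$. In the same way~\eqref{ax:inv} shows that it is skew in $e_2,e_3$. It is $C^\infty(M)$-linear in $e_3$ and vanishes when $qe_3=0$. By skew-symmetry this holds in each argument, so $T=q^*C$ for some $C\in\Omega^3(\A)$. In other words,
\[ j(e_1\circ e_2)=je_1\circ_Cje_2. \]
So $\Gamma(E_\theta)$ is closed under $\circ_C$, and~\eqref{ax:jac} holds on it. By Lemma~\ref{lem:closed}, $C$ is adapted to $\theta$. By Lemma~\ref{lem:double} and the surjectivity of $p:E_\theta\to\A$, it is closed.

(2) The map $\beta=j'-j$ takes values in $\A^*$, and $\beta(e)(qe)=(j'e,j'e)-(je,je)=0$. So $\beta(e_1)(qe_2)$ is skew, and therefore depends only on $qe_1$ and $qe_2$. It defines $B\in\Omega^2(\A)$ with $j'=\tau_Bj$. Comparing images gives $B(X,r)=(\theta'X-\theta X,r)$, so $B\in\rel^2(\A)$ and $\theta'=\theta_B$. Finally, $j'$ carries $\circ$ both to $\circ_{C'}$ and to $\circ_{C-dB}$. As $q$ is onto, $C'=C-dB$.
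\end{proof}

\subsection{Change of connection form}

\begin{lem}\label{lem:change}
If $(C,\theta)$ and $(C,\theta')$ are coherent pairs, then $E(C,\theta)\cong E(C,\theta')$ as Courant algebroids.
\end{lem}

\begin{proof}
Write $\theta'=\theta+2J$. Then $J$ vanishes on $\G$, and $\dad J=0$ by~\eqref{eq:adapted}. In particular $[JX,r]=\dad J(X,r)=0$, so $J$ takes central values. The map $\sigma=\id+J$ is invertible because $J^2=0$. It preserves the anchor, is the identity on $\G$, and satisfies
\[ [\sigma X,\sigma Y]-\sigma[X,Y]=\dad J(X,Y)+[JX,JY]=0. \]
So $\sigma$ is an automorphism of $\A$, and $\sigma^*\theta=\theta+J$.

Now expand $C(X+JX,Y+JY,Z+JZ)$. By~\eqref{eq:adapted} and~\eqref{eq:structure} we have $C(X,r,s)=-([\theta X,r],s)$, so the terms containing $J$ at least twice vanish. By~\eqref{eq:adapted}, the terms containing it once add up to $-\wg{\dad\theta}{J}$. Hence
\[ \sigma^*C=C-\wg{\dad\theta}{J}=C+dB,\qquad\text{where } B=\wg J\theta. \]
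By~\eqref{eq:B}, $(\theta+J)_B=\theta'$. So~\eqref{eq:transport} and~\eqref{eq:gauge} give $E(C,\theta)\cong E(C+dB,\theta+J)\cong E(C,\theta')$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem~\ref{thm:pont}}\label{sec:pont}

Put $\Lambda=\frac12[\theta\wedge\theta]$, so that~\eqref{eq:structure} reads $\dad\theta=\Lambda-a^*R$. Up to sign, the Chern--Simons form~\cite{CS} of $\theta$ is
\[ C_\theta=\tfrac23\wg\theta\Lambda-\wg{\theta}{\dad\theta}=\wg{\theta}{a^*R}-\tfrac13\wg\theta\Lambda. \]
The second expression gives $C_\theta(X,Y,r)=(R(aX,aY)-[\theta X,\theta Y],r)$, so $C_\theta$ is adapted to $\theta$. The invariance of the pairing and the Jacobi identity in $\G$ give
\[ d\wg\theta\Lambda=\wg{\dad\theta}{\Lambda}-\wg{\theta}{[\dad\theta\wedge\theta]}=3\wg{\dad\theta}{\Lambda},\qquad \wg\Lambda\Lambda=\tfrac12\wg{\theta}{[\theta\wedge\Lambda]}=0. \]
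Therefore
\[ dC_\theta=2\wg{\dad\theta}{\Lambda}-\wg{\dad\theta}{\dad\theta}=-\wg{(\Lambda-\dad\theta)}{(\Lambda-\dad\theta)}=-a^*\wg RR. \]
Since $a^*$ is injective, $\wg RR$ is closed.

Let $\theta'=\theta_B$ be another connection form, with curvature $R'$. The form $C_\theta-dB$ is adapted to $\theta'$, so it equals $C_{\theta'}+a^*H$ for some $H\in\Omega^3(F)$. Applying $d$ gives $\wg{R'}{R'}-\wg RR=dH$, so the class is independent of $\theta$.

The forms adapted to $\theta$ are the forms $C_\theta+a^*H$, and such a form is closed exactly when $dH=\wg RR$. So the class is zero if and only if a coherent pair exists. A coherent pair gives the extension $E(C,\theta)$, and an extension gives a coherent pair by Proposition~\ref{prop:model}(1). \qed

\subsection{Proof of Theorem~\ref{thm:pairs}}\label{sec:pairs}

(1) By Proposition~\ref{prop:model}(1), every regular Courant algebroid is isomorphic to some $E(C,\theta)$. Let $(C,\theta)$ and $(C',\theta')$ be coherent pairs on $\A$ and $\A'$. It remains to show that $E(C,\theta)\cong E(C',\theta')$ if and only if $(\A,C)$ and $(\A',C')$ are equivalent.

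An isomorphism $E(C,\theta)\to E(C',\theta')$ induces an isomorphism $\sigma:\A\to\A'$. Composing the former with the inverse of~\eqref{eq:transport} gives a model $E(C,\theta)\to E(\sigma^*C',\sigma^*\theta')$. The identity of $E(C,\theta)$ is also a model. By Proposition~\ref{prop:model}(2), $C-\sigma^*C'\in d\rel^2(\A)$.

Conversely, suppose that $\sigma^*C'=C-dB$ with $B\in\rel^2(\A)$. Then~\eqref{eq:gauge}, Lemma~\ref{lem:change} and~\eqref{eq:transport} give in turn
\[ E(C,\theta)\cong E(\sigma^*C',\theta_B)\cong E(\sigma^*C',\sigma^*\theta')\cong E(C',\theta'). \]

(2) Regard $E$ as an extension of $\A_E$, and let $C$ be the $3$-form of any model. By Proposition~\ref{prop:model}(2), it is determined modulo $d\rel^2(\A_E)$. The second paragraph of the proof of~(1) shows that isomorphisms preserve $[C]$. By~\eqref{eq:three}, $i^*C$ is the Cartan $3$-form. \qed

\begin{rmk}
If $E$ is exact, a model is an identification with a twisted $TM\oplus T^*M$, so $[C]$ is the \v{S}evera class. If $E$ is a quadratic Lie algebra, $C$ is the Cartan $3$-form. In general, $[C]$ is the class introduced in~\cite{CSX}. To compare the two, take a dissection $E=F^*\oplus\G\oplus F$ in the sense of that paper, and let $\lambda$ be the inclusion of $\A_E=\G\oplus F$. Then $jx=x$ for $x\in F$, so~\eqref{eq:T} gives $C(x,y,z)=2(x\circ y,z)$. Together with~\eqref{eq:three}, this says that $C$ is the ``standard $3$-form'' which represents the class there.
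\end{rmk}

\subsection{Classification}

Let $\A$ have vanishing first Pontryagin class, and let $\Aut(\A)$ be its group of automorphisms as a quadratic Lie algebroid. Fix a coherent pair $(C_0,\theta_0)$, which exists by Section~\ref{sec:pont}. The difference of two coherent forms is a cocycle in $\rel^3(\A)$. As in~\cite{CSX}, define
\begin{equation}\label{eq:I}
\II=\big\{[\sigma^*C-C]\ :\ \sigma\in\Aut(\A),\ C\text{ coherent}\big\}\subset\Hrel^3(\A).
\end{equation}

\begin{thm}\label{thm:class}
The set $\II$ is a subgroup of $a^*H^3(F)\subset\Hrel^3(\A)$. The assignment $E(C,\theta)\mapsto[C-C_0]$ induces a bijection from the isomorphism classes of regular Courant algebroids $E$ with $\A_E\cong\A$ onto
\[ a^*H^3(F)/\II\cong H^3(F)/(a^*)^{-1}(\II). \]
\end{thm}

\begin{proof}
Let $S$ be the set of coherent forms on $\A$ modulo $d\rel^2(\A)$. By Theorem~\ref{thm:pairs}, the isomorphism classes in question are the orbits of $\Aut(\A)$ on $S$.

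By~\eqref{eq:gauge} and~\eqref{eq:B}, each element of $S$ has a representative adapted to $\theta_0$. The closed forms adapted to $\theta_0$ are the forms $C_0+a^*H$ with $dH=0$. Hence $C\mapsto[C-C_0]$ identifies $S$ with $V=a^*H^3(F)$.

For $\sigma\in\Aut(\A)$, put $\chi(\sigma)=[\sigma^*C_0-C_0]\in V$. Since $a\sigma=a$, the map $\sigma^*$ fixes $V$ pointwise. So for every coherent $C$,
\[ [\sigma^*C-C_0]=\sigma^*[C-C_0]+\chi(\sigma)=[C-C_0]+\chi(\sigma). \]
Thus $\sigma$ acts on $S\cong V$ as translation by $\chi(\sigma)$. It follows that $\chi$ is a homomorphism and that $\chi(\sigma)=[\sigma^*C-C]$ for every coherent $C$. So $\II$ is the image of $\chi$, and the orbit space is $V/\II$. The surjection $a^*:H^3(F)\to V$ identifies this quotient with $H^3(F)/(a^*)^{-1}(\II)$.
\end{proof}

This completes the proof of the theorem stated in the Introduction. Part~(1) is Section~\ref{sec:ample} together with Theorem~\ref{thm:pont}, part~(2) is Theorem~\ref{thm:class}, and part~(3) is Theorem~\ref{thm:pairs}(2).

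We close with an example showing that the automorphism $\sigma$ in the proof of Lemma~\ref{lem:change} cannot be avoided.

\begin{ex}
Let $M$ be the $3$-torus, with angles $t_1,t_2,t_3$ and volume form $\nu=dt_1\wedge dt_2\wedge dt_3$. Let $\A=(M\times\RR)\oplus TM$ be the central extension of $TM$ by $R=dt_1\wedge dt_2$, with the usual pairing on $\RR$. Let $\theta$ be the projection onto $M\times\RR$. We suppress $a^*$ on forms.

The form $C=\theta\wedge R$ is closed, and it is adapted both to $\theta$ and to $\theta'=\theta+dt_3$. Suppose some isomorphism $E(C,\theta)\to E(C,\theta')$ induced the identity on $\A$. By Proposition~\ref{prop:model}(2), there would be a closed $B\in\rel^2(\A)$ with $\theta_B=\theta'$. But any $B$ with $\theta_B=\theta'$ equals $dt_3\wedge\theta+\beta$ with $\beta\in\Omega^2(M)$, and then $dB=\nu+d\beta\neq0$.

In particular, $\sigma=\id+\frac12dt_3$ does not lift to an automorphism of $E(C,\theta)$, although $\chi(\sigma)=0$. So the lifting criterion stated without proof in Section~3.3 of the arXiv version of~\cite{CSX} can fail when $\G$ has a centre. The classification does not depend on it. Here $\nu=d(dt_3\wedge\theta)$ gives $a^*H^3(M)=0$, so exactly one Courant algebroid, up to isomorphism, has ample Lie algebroid $\A$.
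\end{ex}

\end{document}
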